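\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Pm}{{\bf P}}
\newcommand{\Em}{{\bf E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\tl}{\underline e}
\newcommand{\hd}{\overline e}
\DeclareMathOperator{\area}{area}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\nopagebreak\smallskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the planar 0-1 law for random walks in random environments with bounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
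We give a short, self-contained proof of Slonim's 0-1 law for directional transience of random walks in i.i.d.\ random environments on $\Z^2$ with bounded jumps. The proof averages over the starting point of a second walk and uses a lower bound on the area of the Minkowski sum of two curves. It needs neither Kalikow's 0-1 law nor any modification of paths, and it applies to every event that is invariant under shifts of time and space. We also give a direct proof of the characterization of directional transience in Dirichlet environments with bounded jumps.

\medskip\noindent
{\it Keywords:} random walk, random environment, bounded jumps, 0-1 law, Minkowski sum, Dirichlet environments
\end{abstract}

\section{Introduction}

A question going back to Kalikow \cite{Kal} is whether a random walk in an i.i.d.\ random environment (RWRE) can escape in a given direction with probability strictly between 0 and 1. Zerner and Merkl \cite{ZM} showed that an elliptic nearest-neighbor walk on $\Z^2$ cannot, and Zerner \cite{Zer} shortened their proof. Slonim \cite[Theorem 2.1]{Slo} built on Zerner's argument to allow bounded jumps and a weaker form of ellipticity. A recent preprint \cite{OAI} treats elliptic nearest-neighbor walks in dimensions $d\geq3$ by a much longer argument based on regeneration and entropy.

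The purpose of this paper is to give a simpler proof of Slonim's theorem. Its only nontrivial inputs are L\'evy's 0-1 law and Brouwer's fixed point theorem. The proof never refers to a direction, and so it gives a 0-1 law for all invariant events. We have not found this stronger statement in the literature, even for nearest-neighbor walks.

The second result of \cite{Slo} determines the directions of transience for random walks in Dirichlet environments (RWDE) with bounded jumps. We give a shorter proof of that result as well, quoting only Sabot's time reversal lemma.

After describing the model, we prove the 0-1 law in Section \ref{sec:main}. Section \ref{sec:Dir}, which is not needed for that proof, deals with Dirichlet environments.

\subsection{Model}

An {\em environment} is a transition matrix $\omega$ on $\Z^d$. The {\em quenched} law $P_\omega^x$ is the law of the Markov chain ${\bf X}=(X_n)_{n\geq0}$ that starts at $x$ and moves according to $\omega$. The environment is random, with law $\Pm$ and expectation $\Em$. The {\em annealed} law $P^x$, with expectation $E^x$, is the joint law $\Pm(d\omega)P^x_\omega(d{\bf X})$. The hypotheses of \cite{Slo} are as follows.
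\begin{enumerate}
\item[(C1)] The vectors $\omega(x,x+\cdot\,)$, $x\in\Z^d$, are i.i.d.
\item[(C2)] Almost surely, $\omega$ has exactly one infinite communicating class, and every site leads to it.
\item[(C3)] For some constant $R\geq1$, almost surely no jump is longer than $R$.
\end{enumerate}
Under (C2), every finite set can be left from each of its sites, so the walk is almost surely unbounded. We use nothing else about (C2).

Call a measurable set $A\subset(\Z^d)^{\N}$ {\em invariant} if membership in $A$ is unaffected by deleting the first term of a path or by translating the whole path. The main example is
\[
A_\ell:=\{X_n\cdot\ell\to+\infty\},\qquad \ell\in S^{d-1}.
\]

\section{The 0-1 Law in the Plane}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d=2$, assume {\rm(C1)} and {\rm(C3)}, and suppose that the walk is $P^0$-almost surely unbounded. Then $P^0(A)\in\{0,1\}$ for every invariant event $A$. In particular, under {\rm(C1)--(C3)}, $P^0(A_\ell)\in\{0,1\}$ for every $\ell\in S^1$.
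\end{thm}

We first recall how the proofs in \cite{Zer,Slo} go. Kalikow's 0-1 law, with a lemma that keeps the walk from lingering in a strip, reduces the problem to showing that $A_\ell$ and $A_{-\ell}$ cannot both have positive probability. Two walks are then sent across a wide strip in opposite directions, the second starting from a median of the exit distribution of the first. Their paths cross with probability bounded below, while a martingale argument shows that they are unlikely to share a site. When jumps are allowed, paths can cross without sharing a site. Slonim overcomes this by a case analysis at the edges of the strip and by steering one walk onto the path of the other through unexplored sites.

From \cite{ZM,Zer} we keep the martingale and the factorization for disjoint paths, which appear in Steps 1 and 2. Two ideas replace the rest. First, we transfer the non-meeting estimate to walks in {\em independent} environments, for {\em all} distant starting points. In that setting a near miss becomes a meeting when one path is translated by a bounded vector, so no steering is needed. Second, we average over a rectangle of starting points instead of selecting one. The translations that make two curves intersect form their Minkowski difference, whose area is bounded below by a determinant. This bound holds wherever the curves go, so there is no strip to cross and no need for Kalikow's law.

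\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $A$ is invariant and $0<P^0(A)<1$. For pairs of paths $({\bf X}^1,{\bf X}^2)$, define the events
\[
B:=\{{\bf X}^1\in A,\ {\bf X}^2\notin A\},\qquad I:=\{X^1_m=X^2_n\text{ for some }m,n\}.
\]

\step{Step 1: Two walks in the same environment}

Let $P^{0,z}(d\omega,d{\bf X}^1,d{\bf X}^2):=\Pm(d\omega)P^0_\omega(d{\bf X}^1)P^z_\omega(d{\bf X}^2)$. We show that
\begin{equation}\label{eq:same}
P^{0,z}(B\cap I)\to0\qquad\text{as }|z|\to\infty.
\end{equation}
Put $h(x):=P_\omega^x(A)$ and $\xi_n:=|h(X_n)-{\bf 1}_A({\bf X})|$. By the Markov property, $h(X_n)=P^0_\omega(A\mid X_0,\dots,X_n)$. Hence $\xi_n\to0$ almost surely, by L\'evy's 0-1 law. Also $\xi_n<1$ almost surely, because a conditional probability of $A$ is almost surely positive on $A$ and less than 1 on $A^c$. Thus $\sup_n\xi_n<1$ almost surely. Given $\delta>0$, we can therefore choose $\varepsilon>0$ and then $N$ so that, with $P^0$-probability at least $1-\delta$,
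\begin{equation}\label{eq:good}
\xi_n\leq1-\varepsilon\ \text{ for all }n,\qquad \xi_n<\varepsilon\ \text{ for all }n\geq N.
\end{equation}
By translation invariance, \eqref{eq:good} has the same probability under $P^z$.

Let $|z|>2NR$, and suppose that $B$ occurs and $X^1_m=X^2_n=y$. Then $\max(m,n)\geq N$, while
\[
\xi^1_m+\xi^2_n=(1-h(y))+h(y)=1.
\]
So one of the two walks violates \eqref{eq:good}. Hence $P^{0,z}(B\cap I)\leq2\delta$, which proves \eqref{eq:same}.

\step{Step 2: Two walks in independent environments}

Let $Q^{0,z}$ be the law of two independent paths with laws $P^0$ and $P^z$. The quenched probabilities of two disjoint finite paths are independent, by (C1). So $P^{0,z}$ and $Q^{0,z}$ agree on any cylinder event intersected with the event that the paths are disjoint up to time $n$, for $n$ large. Letting $n\to\infty$, we see that they agree on all measurable subsets of $I^c$. In particular,
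\[
Q^{0,z}(B\cap I)=P^{0,z}(B\cap I)+Q^{0,z}(B)-P^{0,z}(B).
\]
Now $h(z)$ is a translate of $h(0)$, which can be approximated in $L^1$ by functions of the environment at finitely many sites. So (C1) gives
\begin{equation}\label{eq:mix}
P^{0,z}(B)=\Em[h(0)(1-h(z))]\longrightarrow P^0(A)P^0(A^c)=Q^{0,z}(B)\qquad\text{as }|z|\to\infty.
\end{equation}
With \eqref{eq:same}, this yields $Q^{0,z}(I\mid B)\to0$. Equivalently, if ${\bf Y}^1$ and ${\bf Y}^2$ are independent under $\PP$, with laws $P^0(\,\cdot\mid A)$ and $P^0(\,\cdot\mid A^c)$, then
\begin{equation}\label{eq:p}
p(z):=\PP(Y^1_m-Y^2_n=z\text{ for some }m,n)\to0\qquad\text{as }|z|\to\infty.
\end{equation}
We will show that no two independent, unbounded planar paths with bounded jumps can satisfy \eqref{eq:p}.

\step{Step 3: The sum of two curves}

Let $\gamma_1,\gamma_2:[0,1]\to\R^2$ be continuous curves from $0$ to $a$ and from $0$ to $b$. We identify curves with their images. Then
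\begin{equation}\label{eq:area}
\area(\gamma_1+\gamma_2)\geq|\det(a,b)|.
\end{equation}
We claim no novelty for this elementary inequality; see \cite{BJJ} for related results on sums of continua. To prove it, we may assume that $\det(a,b)\neq0$ and, after a linear change of coordinates, that $a=(1,0)$ and $b=(0,1)$. Extend the curves to $\R$ by $\gamma_1(s+1)=\gamma_1(s)+a$ and $\gamma_2(t+1)=\gamma_2(t)+b$, and put $F(s,t):=\gamma_1(s)+\gamma_2(t)$. The map $\zeta\mapsto\zeta-F(\zeta)$ is continuous and $\Z^2$-periodic, hence bounded. For any $x\in\R^2$, the map $\zeta\mapsto x+\zeta-F(\zeta)$ therefore sends a large closed disc into itself. By Brouwer's theorem it has a fixed point, at which $F(\zeta)=x$. So $F$ is onto. This says that the $\Z^2$-translates of $F([0,1]^2)$ cover the plane, and so $F([0,1]^2)$ has area at least 1.

\step{Step 4: Averaging over a rectangle}

Fix $K\geq2$. Let $\gamma_1$ be the curve that goes from $0$ straight to $(1,0)$, once around the unit circle and straight back to $0$, and then follows the linear interpolation of ${\bf Y}^1$ until it first reaches the circle $\{|x|=K\}$. Define $\gamma_2$ in the same way from $-{\bf Y}^2$. (The initial loop only prevents the curves from being flat.) Each point of either curve is within distance $R$ of a site on the corresponding path. Therefore
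\[
\PP(x\in\gamma_1+\gamma_2)\leq q(x):=\sum_{z\in\Z^2:\ |z-x|\leq2R}p(z),\qquad x\in\R^2.
\]
The function $q$ is bounded, does not depend on $K$, and tends to 0 at infinity by \eqref{eq:p}.

For a unit vector $u$, write $S(u,w):=\{x:|x\cdot u|<w\}$. Let $w$ be the largest integer such that
\[
\PP\big(\gamma_i\subset S(u,w)\big)<\tfrac12\qquad\text{for }i=1,2\text{ and all unit vectors }u.
\]
Both curves contain the unit circle and lie in $\{|x|\leq K\}$, so $1\leq w\leq K$. By maximality, there is a deterministic $u$ such that $S(u,2w)$ contains one of the curves with probability at least $\frac12$. The curves play symmetric roles from here on, so say it is $\gamma_1$.

Let $a$ be the endpoint of $\gamma_1$, and let $v$ be a unit vector perpendicular to $a$. Since $\gamma_2$ is independent of $\gamma_1$, the definition of $w$ shows that, with probability at least $\frac14$,
\[
\gamma_1\subset S(u,2w)\qquad\text{and}\qquad\gamma_2\not\subset S(v,w).
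\]
On this event, let $\gamma_2'$ be $\gamma_2$ stopped at its first point $b$ with $|b\cdot v|=w$. As $|a|=K$, we have $|\det(a,b)|=Kw$. Each point of $\gamma_2'$ has the form $sa+tv$ with $|s|\leq1$ and $|t|\leq w$, so $\gamma_2'\subset S(u,3w)$. Thus $\gamma_1+\gamma_2'$ has area at least $Kw$ by \eqref{eq:area}, and it lies in the deterministic rectangle
\[
\Pi:=\{x:|x\cdot u|\leq5w,\ |x\cdot u^\perp|\leq2K\},\qquad \area(\Pi)=40Kw,
\]
where $u^\perp$ is a unit vector perpendicular to $u$. By Fubini's theorem,
\[
\frac1{\area(\Pi)}\int_\Pi q(x)\,dx\ \geq\ \frac{Kw/4}{40Kw}=\frac1{160}.
\]
Now let $K\to\infty$. Since $\area(\Pi)\geq40K$ and $q$ is bounded and vanishes at infinity, the left side tends to 0. This contradiction proves the theorem.
\end{proof}

\section{Dirichlet Environments}\label{sec:Dir}

Let $\cN\subset\Z^d$ be a finite set that generates $\Z^d$ as a semigroup, and let $(\alpha_y)_{y\in\cN}$ be positive weights with sum $\Sigma$. In a RWDE, the vectors $(\omega(x,x+y))_{y\in\cN}$ are independent and have the Dirichlet distribution with these parameters. The annealed drift is $\Delta:=E^0[X_1]=\Sigma^{-1}\sum_y\alpha_yy$.

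\begin{thm}[{\cite[Theorem 3.1]{Slo}}]\label{thm:Dir}
For a RWDE with bounded jumps on $\Z^d$ and any $\ell\in S^{d-1}$, the probability $P^0(A_\ell)$ is $1$ if $\Delta\cdot\ell>0$, and $0$ otherwise.
\end{thm}

For the nearest-neighbor case see \cite[Theorem 1]{ST17}. In \cite{Slo}, the case $\Delta\neq0$ is assembled from the planar 0-1 law and bounded-jump versions of results in \cite{Bou,DR,Tou}, among others. The case $\Delta=0$ is treated on periodic cylinders, with an approximation by rational directions. Like \cite{ST11,Tou,Slo}, we use time reversal to compute an exit distribution. We do so for arbitrary finite subsets of $\Z^d$, and irrational directions then need no separate treatment.

\subsection{Preliminaries}

Write $\tl$ and $\hd$ for the tail and head of a directed edge $e$.

\begin{lem}[{\cite[Lemma 1]{Sab11}; see also \cite{ST11}}]\label{lem:rev}
Consider a finite, strongly connected directed graph with positive weights $(\alpha_e)$ such that the total weights entering and leaving each vertex are equal. Let the vectors $(\omega_e)_{\tl=x}$ be independent and Dirichlet with parameters $(\alpha_e)_{\tl=x}$. Let $\pi$ be an invariant measure of this chain, and put $\check\omega_e:=\omega_e\pi(\tl)/\pi(\hd)$. Then the vectors $(\check\omega_e)_{\hd=x}$ are independent and Dirichlet with parameters $(\alpha_e)_{\hd=x}$.
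\end{lem}

Loops and parallel edges are allowed, as one sees by subdividing every edge.

Give the edge $(x,x+y)$ the weight $\alpha_y$. For a finite set $\Lambda\subset\Z^d$, keep the edges with at least one end in $\Lambda$, and merge $\Lambda^c$ into a single vertex $\partial$ carrying an independent Dirichlet vector. The weights balance at each site of $\Lambda$, hence also at $\partial$, so Lemma \ref{lem:rev} applies. Let $\mu(x)$ be the total weight of the edges from $\Lambda^c$ to $x\in\Lambda$, and let $W:=\sum_x\mu(x)$. Normalize $\pi(\partial)=1$, so that $\pi(x)$ is the quenched mean number of visits to $x$ in an excursion from $\partial$.

An excursion enters $\Lambda$ at $x$ with annealed probability $\mu(x)/W$, independently of the environment in $\Lambda$. It then follows the RWDE until the exit time $T$ from $\Lambda$. It leaves by the edge $e$ with quenched probability $\pi(\tl)\omega_e=\check\omega_e$, whose mean is $\alpha_e/W$. Reading heads and tails as points of $\Z^d$, we obtain
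\begin{equation}\label{eq:flux}
\sum_{x\in\Lambda}\mu(x)E^x[X_T-X_0]
=\sum_{\tl\in\Lambda,\,\hd\notin\Lambda}\alpha_e\hd-\sum_{\tl\notin\Lambda,\,\hd\in\Lambda}\alpha_e\hd
=\sum_{\tl\in\Lambda}\alpha_e\hd-\sum_{\hd\in\Lambda}\alpha_e\hd
=\Sigma\,|\Lambda|\,\Delta.
\end{equation}
Below, $c$ and $C$ are positive constants that do not depend on $\Lambda$.

\subsection{A 0-1 law in every dimension}

\begin{prop}\label{prop:Dir01}
For a RWDE with bounded jumps, every invariant event $A$ has probability $0$ or $1$.
\end{prop}

For $A=A_\ell$ and nearest-neighbor walks in $d\geq3$, this is due to Bouchet \cite{Bou}. The idea of comparing values of $\pi$ along a flow is Sabot's \cite{Sab11,Sab13}, and the flow we use is the P\'olya urn flow of \cite{LP}.

\begin{proof}
If $d=1$, put independent copies of the environment on the rows of $\Z^2$ and apply Theorem \ref{thm:main}. Let $d\geq2$ and $\Lambda=[-L,L]^d\cap\Z^d$, so that $W\leq CL^{d-1}$.

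We first bound $\pi(x)$ from below for $x\in\Lambda$. Fix linearly independent $y_1,y_2\in\cN$. Run a path from $x$ with steps $y_1,y_2$ chosen by P\'olya's urn, so that its position after $n$ steps is uniform on $n+1$ sites. Stop it when it leaves $\Lambda$, which takes at most $CL$ steps. If $\theta_e$ is the probability that it uses $e$, then $\sum_e\theta_e^2\leq\sum_{n\leq CL}(n+1)^{-1}\leq C\log L$. The product of $\check\omega_e/\omega_e$ along the path telescopes to $\pi(x)$. Taking logarithms and averaging, with $m_e:=\Em\log\omega_e$, we get
\[
\log(W\pi(x))=\sum_{\hd\in\Lambda}\theta_e(\log\check\omega_e-m_e)-\sum_e\theta_e(\log\omega_e-m_e)+\sum_{\hd=\partial}\theta_e\big(\log(W\check\omega_e)-m_e\big).
\]
If both ends of $e$ are in $\Lambda$, then $\check\omega_e$ and $\omega_e$ have the same beta law. So the terms of the first two sums are centered. They are independent for distinct heads in the first sum, and for distinct tails in the second. Each of these sums thus has $L^2$ norm at most $C\sqrt{\log L}$. The third sum is a convex combination of variables that are bounded in $L^2$. Indeed, there $\check\omega_e$ has the law of a ratio $g/g'$ of gamma variables with shapes $\alpha_e$ and $W$, and $\log(g'/W)$ stays bounded in $L^2$ as $W\to\infty$. Chebyshev's inequality gives $\Pm(W\pi(x)<L^{-1/2})\leq C/\log L$, and hence
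\begin{equation}\label{eq:pi}
\Pm\big(\pi(x)\geq cL^{1/2-d}\big)\geq1-C/\log L,\qquad x\in\Lambda.
\end{equation}

Let $h(x)=P^x_\omega(A)$ and $V(x):=\sum_y\omega(x,y)(h(y)-h(x))^2$. Since $h(X_n)$ is a quenched martingale with values in $[0,1]$, summing its squared increments over an excursion gives $\sum_{x\in\Lambda}\pi(x)V(x)\leq1$. If $\Pm(V(0)>0)>0$, then \eqref{eq:pi} and the stationarity of $V$ make the mean of this sum at least $cL^{1/2}$ for large $L$, which is impossible. So $V\equiv0$, and $h$ is constant on $\Z^d$ by irreducibility. By L\'evy's 0-1 law, this constant is 0 or 1. Thus $h(0)(1-h(z))=0$ for all $z$, and \eqref{eq:mix}, which holds in every dimension, gives $P^0(A)P^0(A^c)=0$.
\end{proof}

\subsection{The sign of the drift}

\begin{proof}[Proof of Theorem \ref{thm:Dir}]
By Proposition \ref{prop:Dir01}, it is enough to show that $\Delta\cdot\ell>0$ implies $P^0(A_\ell)>0$, and that $P^0(A_\ell)=1$ implies $\Delta\cdot\ell>0$.

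Put $H_n:=(X_n-X_0)\cdot\ell$ and $\rho:=P^0(H_n\geq0\text{ for all }n)$, and fix $y\in\cN$ with $y\cdot\ell>0$. If $\inf_nH_n>-\infty$ with positive probability, then $\rho>0$. Indeed, for large $k$ the walk from $ky$ stays in $\{x\cdot\ell\geq0\}$ with positive probability, and in almost every environment the walk from 0 can begin with $k$ steps equal to $y$.

Write $x^\perp:=x-(x\cdot\ell)\ell$. For large $L$ and $K\geq L^2$, we apply \eqref{eq:flux} to
\[
\Lambda:=\{x\in\Z^d:0\leq x\cdot\ell\leq L,\ |x^\perp|\leq K\}.
\]
Here $|H_T|\leq L+R$. A site with $\mu(x)>0$ satisfies $x\cdot\ell<R$, $x\cdot\ell>L-R$, or $|x^\perp|>K-R$. Comparing numbers of sites with volumes, we find that $|\Lambda|\geq cLK^{d-1}$, that $W\leq CK^{d-1}$, and that the sites of the third kind have $\mu$-mass at most $CK^{d-1}/L$.

Suppose that $\Delta\cdot\ell>0$. Let $M$ be the supremum of $H_n$ up to the first time that $H_n<-R$. From a site of the first kind, $H_T\leq M\wedge(L+R)$. From a site of the second kind, $H_T\leq2R$. So \eqref{eq:flux}, divided by $K^{d-1}$, gives
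\[
cL\,\Delta\cdot\ell\leq C+C\,E^0[M\wedge(L+R)].
\]
Letting $L\to\infty$ shows that $P^0(M=\infty)>0$. Hence $\rho>0$ and $P^0(\sup_nH_n=\infty)>0$. We finish as in the proof of Kalikow's 0-1 law. When $H_n$ is a strict record, the environment in $\{x\cdot\ell\geq H_n\}$ is unexplored. Given $X_0,\dots,X_n$, the walk then stays in that half-space forever with annealed probability $\rho$. By L\'evy's 0-1 law, for every $t$ we have $\liminf_n H_n\geq t$ almost surely on $\{\sup_nH_n=\infty\}$. Thus $P^0(A_\ell)>0$.

Suppose instead that $P^0(A_\ell)=1$. Then $\inf_nH_n$ is almost surely finite, so $\rho>0$ and
\[
E^x[H_T^-]\leq E^0\big[\,|\textstyle\inf_nH_n|\wedge(L+R)\big]=o(L),
\]
uniformly in $x$ and $K$. Choose $K\geq L^2$ so large that, with probability at least $\rho/2$, $H_n$ exceeds $L$ before it becomes negative and before the walk moves a distance $K/2$. Each site with $0\leq x\cdot\ell<y\cdot\ell$ and $|x^\perp|\leq K/2$ then has $\mu(x)\geq\alpha_y$ and $E^x[H_T^+]\geq\rho(L-R)/2$. There are at least $cK^{d-1}$ such sites, because boundedly many translates of this set by multiples of $y$ cover the lattice points with $0\leq x\cdot\ell\leq2\sqrt d$ and $|x^\perp|\leq K/4$. Now \eqref{eq:flux} gives
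\[
\Sigma\,|\Lambda|\,\Delta\cdot\ell\geq K^{d-1}\big(cL-o(L)\big),
\]
which is positive for large $L$.
\end{proof}

\subsection{Further remarks}

The closing remarks of \cite{Slo} leave open whether a RWDE with $\Delta=0$ can be transient in a {\em random} direction. The 0-1 law for general invariant events rules this out. The set $\mathcal T:=\{u\in\R^d:X_n\cdot u\to+\infty\}$ is convex. For each rational open ball $U$, the event $\{\mathcal T\cap U\neq\emptyset\}$ is invariant. It is analytic and hence universally measurable, which is all the measurability our proofs use. So the closure of $\mathcal T$ is almost surely deterministic. A convex set contains the relative interior of its closure. Therefore either $\mathcal T$ is almost surely empty, or it almost surely contains a fixed nonzero vector. When $\Delta=0$, Theorem \ref{thm:Dir} excludes the second alternative.

Steps 1 and 2 of the proof of Theorem \ref{thm:main} hold in every dimension. For $d\geq3$, however, independent unbounded paths can satisfy \eqref{eq:p}, so the argument does not extend to general environments in those dimensions.

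\end{document}
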